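\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cz}{\mathcal Z}
\newcommand{\zl}{\cz_L}
\newcommand{\zf}[1]{\cz_{\langle #1\rangle}}
\newcommand{\wt}{\widetilde}
\newcommand{\wa}{\widetilde A}
\newcommand{\wb}{\widetilde B}
\newcommand{\ff}{\mathbb F}
\newcommand{\zz}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}
\title{Missing faces, joins, asphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Davis, as corrected by Davis and Kropholler, decides when a
polyhedral product is aspherical. We give a short proof which uses only
covering spaces and elementary properties of joins. It also removes the
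hypothesis on coefficient fields from the corrected theorem.
\smallskip

\noindent\textbf{AMS classification numbers.} Primary: 55P20, 57M10.
Secondary: 20F65, 57M07.
\end{abstract}

\section*{Introduction}
The subject of this note is the polyhedral product $\zl$ of a family of CW pairs
$\{(A_i,B_i)\}_{i\in I}$ over a simplicial complex $L$ with vertex set $I$.
Conditions for $\zl$ to be aspherical were given by Davis
\cite[Thm.~2.22]{d}. They are sufficient but not always necessary, and the
statement was corrected by Davis and Kropholler \cite{dk}. The corrected theorem
has an extra homological hypothesis, called $(*)$. (The other two criteria in
\cite{d}, which are about corners of spaces, are not discussed here.)

Let $\wb_i$ be the inverse image of $B_i$ in the universal cover of $A_i$. Our
main result, Theorem~\ref{t:main}, says that $\zl$ is aspherical if and only if
\begin{enumerate}[(a)]
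\item every $A_i$ is aspherical, and
\item for every missing face $J$ of $L$, the join of the spaces $\wb_j$,
$j\in J$, is aspherical.
\end{enumerate}
(A ``missing face'' is a minimal set of vertices which is not a simplex.) Here
$L$ may be infinite and $(*)$ is not assumed. Aspherical joins are easy to
recognize (Lemma~\ref{l:join}), and in \S\ref{ss:flag} we read off the theorem
of Davis and Kropholler.

The proof in \cite{d,dk} compares $\zl$ with a polyhedral product of cones on
discrete sets, and relates the universal cover of the latter to a right-angled
building. It relies on the $\mathrm{CAT}(0)$ geometry of buildings, on the theory
of Coxeter groups, and on the stable splitting of \cite{bbcg}. For the special
pairs $(BG_i,*)$ there is a short induction using amalgamated products; see
Leary and Petrosyan \cite[Prop.~2.4]{lp}, and cf.\ Panov and Veryovkin
\cite[Thm.~3.2]{pv}. It requires aspherical pieces, glued along aspherical,
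$\pi_1$-injective subspaces. In the general theorem the $B_i$ need be neither
aspherical nor $\pi_1$-injective, and $L$ need not be flag, so a comparison
argument is still needed on that route. Iriye, Kishimoto and Levi \cite{ikl}
use such a comparison in proving a related theorem on Postnikov towers, for a
single pair with a finite type hypothesis.

We make no comparison with a model, and we need no theorem on gluing aspherical
spaces. There is one induction, with two cases. If the join in (b) is
contractible for some $J$, then $J$ can be added to $L$ without changing the
homotopy type of $\zl$. Otherwise, unless $L$ is a simplex, a covering space of
$\zl$ is itself homotopy equivalent to a join, and this join has the homotopy
type of a graph.

Several ingredients are borrowed. Retractions onto full subcomplexes
\cite[Lemma~2.2.3]{ds} and the passage to the $\wb_i$ are used as in
\cite{d,dk}. Lemma~\ref{l:fat} goes back to Ganea and Porter (see \cite{g} and
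\cite[\S2]{gt}). Splitting $\zl$ at a vertex, so that a join appears as a
homotopy fiber, is a technique from the study of loop spaces of polyhedral
products; see Panov and Theriault \cite{pt} and the decomposition of Theriault
recalled in \cite[Lemma~2.12]{e}. Our second case is a covering space version of
it. A group-theoretic counterpart is used by Gkeneralis and Prassidis \cite{gp}.
What seems to be new is condition (b), and the observation that this splitting,
together with the filling of missing faces, proves the whole theorem. No result
from these papers is assumed below.

\section{Basic facts}
\subsection{Conventions}
Spaces are nonempty CW complexes; products and joins carry the CW topology. A
space is \emph{aspherical} if it is connected and $\pi_n=0$ for $n\ge 2$, i.e.,
if its universal cover is contractible. A retract of an aspherical space is
aspherical, and a connected covering space is aspherical exactly when its base
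is. A space is \emph{acyclic} if its reduced integral homology vanishes. Call a
space \emph{homologically discrete} if each of its components is acyclic, i.e.,
if $H_n=0$ for $n>0$.

The suspension of a connected space is simply connected. So, by the theorems of
Hurewicz and Whitehead, $\Sigma C$ is contractible if and only if $C$ is acyclic.

\subsection{Joins}
The \emph{join} $X*Y$ is the double mapping cylinder of the projections
$X\leftarrow X\times Y\to Y$. It is connected, and it is contractible if $X$ or
$Y$ is. Choosing base vertices $x_0$, $y_0$ and collapsing the contractible
subcomplex $(x_0*Y)\cup(X*y_0)$ gives the familiar equivalence
\begin{equation}\label{e:smash}
X*Y\simeq\Sigma(X\wedge Y).
\end{equation}

\begin{lemma}\label{l:fat}
For $1\le j\le k$, let $X_j$ be a subcomplex of a contractible complex $D_j$. Then
\[
F_k:=\{x\in D_1\times\dots\times D_k\mid x_j\in X_j\text{ for some }j\}
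\ \simeq\ X_1*\dots*X_k .
\]
\end{lemma}

\begin{proof}
$F_2$ is the union of the subcomplexes $X_1\times D_2$ and $D_1\times X_2$, which
meet in $X_1\times X_2$. Their projections to $X_1$ and $X_2$, respectively, are
homotopy equivalences. So $F_2$ is a homotopy pushout of
$X_1\leftarrow X_1\times X_2\to X_2$, as is $X_1*X_2$. For $k>2$, apply this case
to $F_{k-1}\subset D_1\times\dots\times D_{k-1}$ and $X_k\subset D_k$ to get
$F_k\simeq F_{k-1}*X_k$.
\end{proof}

\begin{lemma}\label{l:join}
A join $X_1*\dots*X_k$, with $k\ge2$, is aspherical if and only if either it is
contractible, or $k=2$ and $X_1$ and $X_2$ are homologically discrete.
\end{lemma}

\begin{proof}
Put $X=X_1$, $Y=X_2*\dots*X_k$ and $W=X\wedge Y$. The join is homotopy
equivalent to $\Sigma W$, hence, to a wedge of circles and of the spaces
$\Sigma C$, where $C$ runs over the components of $W$. Each $\Sigma C$ is a
simply connected retract of this wedge. So the join is aspherical if and only if
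each $\Sigma C$ is contractible, i.e., if and only if $W$ is homologically
discrete. By the K\"unneth formula this holds when $X$ and $Y$ are homologically
discrete.

Conversely, suppose the join is aspherical but not contractible. Then $W$ is
homologically discrete but not acyclic, so it is disconnected. Hence $X$ and $Y$
are both disconnected, which forces $k=2$. Moreover, $S^0$ is a based retract of
both. So $X=X\wedge S^0$ and $Y=S^0\wedge Y$ are retracts of $W$ and therefore,
homologically discrete.
\end{proof}

\section{Polyhedral products}
\subsection{Definitions}
Let $L$ be a simplicial complex with vertex set $I$. We regard $L$ as a
collection of finite subsets of $I$ which includes $\emptyset$ and all
singletons. A \emph{nonface} is a finite subset of $I$ which is not in $L$, and a
\emph{missing face} is a minimal nonface. Write $\langle K\rangle$ for the full
subcomplex on $K\subset I$. Its missing faces are those of $L$ which lie in $K$.

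For each $i\in I$, let $(A_i,B_i)$ be a CW pair, with $A_i$ connected and with a
base vertex $*_i\in B_i$. Let $\wa_i$ be the universal cover of $A_i$ and
$\wb_i\subset\wa_i$ the inverse image of $B_i$. For finite $J\subset I$, write
$A^J$ and $B^J$ for the products of the $A_j$ and of the $B_j$, $j\in J$, and
write $B^{*J}$ and $\wb^{*J}$ for the joins of the $B_j$ and of the $\wb_j$.

The \emph{support} of $x\in\prod_{i\in I}A_i$ is $\{i\mid x_i\notin B_i\}$. The
\emph{polyhedral product} $\zl$ consists of those $x$ whose support belongs to
$L$ and which have $x_i=*_i$ for all but finitely many $i$. It is a CW complex
whose cells are products of cells. It is connected: move the coordinates of $x$
to the base points one at a time, starting with those in the support.

\paragraph{Retractions.} For $K\subset I$, the base points embed $\zf K$ in
$\zl$, and forgetting the coordinates outside $K$ is a retraction $\zl\to\zf K$.
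Note that $\zf{\{i\}}=A_i$ and that $\zf\emptyset$ is a point.

\subsection{Which polyhedral products are aspherical?}

\begin{theorem}\label{t:main}
The polyhedral product $\zl$ is aspherical if and only if
\begin{enumerate}[\upshape (a)]
\item $A_i$ is aspherical for every $i\in I$, and
\item $\wb^{*J}$ is aspherical for every missing face $J$ of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each compact subset of $\zl$ lies in a retract $\zf K$ with $K$ finite. So $\zl$
is aspherical if and only if all these retracts are, and we may assume $I$ is
finite. Since $A_i$ is a retract of $\zl$, condition (a) is necessary; assume it
holds. The polyhedral product of the pairs $(\wa_i,\wb_i)$ is the inverse image
of $\zl$ in $\prod\wa_i$, hence, a connected covering space of $\zl$. So we may
also assume that \emph{each $A_i$ is contractible} and $\wb_i=B_i$.

If $J$ is a missing face, then $\zf J\simeq B^{*J}$ by Lemma~\ref{l:fat}. Since
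$\zf J$ is a retract of $\zl$, condition (b) is necessary.

We prove that (b) is sufficient by induction on the number of nonfaces. If there
are none, then $\zl=A^I$ is contractible. Otherwise there are two cases.

\medskip\noindent
\emph{Case 1: $B^{*J}$ is contractible for some missing face $J$.}
The simplicial complex $M=L\cup\{J\}$ has fewer nonfaces than $L$. It satisfies
(b), because a missing face of $M$ either is a missing face of $L$, or contains
$J$ and so has contractible join. Hence $\cz_M$ is aspherical. Now
\[
\cz_M=\zl\cup(A^J\times B^{I-J}),\qquad
\zl\cap(A^J\times B^{I-J})=\zf J\times B^{I-J}.
\]
Since $A^J$ and its subcomplex $\zf J\simeq B^{*J}$ are both contractible, $\zf J$
is a strong deformation retract of $A^J$. So $\cz_M$ deformation retracts onto
$\zl$, and $\zl$ is aspherical.

\medskip\noindent
\emph{Case 2: there is no such missing face.}
By Lemma~\ref{l:join}, every missing face is a pair $\{u,v\}$ with $B_u$ and
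$B_v$ homologically discrete. Fix a vertex $v$ of some missing face. Let $U$ be
the set of all $u$ such that $\{u,v\}$ is a missing face, and let
$N=I-(U\cup\{v\})$. For $\sigma\subset I-\{v\}$, we have $\sigma\cup\{v\}\in L$
if and only if $\sigma\in\langle N\rangle$. Therefore,
\[
\zl=(P\times B_v)\cup(Q\times A_v),\quad\text{where}\quad
P=\zf{I-\{v\}},\quad Q=\zf N\times B^U\subset P.
\]
By induction, $P$ and $\zf N$ are aspherical. Let $\wt P$ be the universal cover
of $P$ and $\wt Q\subset\wt P$ the inverse image of $Q$. Since $\wt P$ and $A_v$
are contractible, Lemma~\ref{l:fat} shows that $\zl$ has the covering space
\[
(\wt P\times B_v)\cup(\wt Q\times A_v)\ \simeq\ \wt Q*B_v .
\]
By Lemma~\ref{l:join}, it remains to check that $\wt Q$ is homologically discrete.

A component of $Q$ has the form $\zf N\times C$, where $C=\prod_{u\in U}C_u$ and
$C_u$ is a component of $B_u$. Each $C_u$ is acyclic, so $C$ is acyclic. Take a
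base point with empty support and consider the homomorphism
\[
\pi_1(\zf N)\times\prod_{u\in U}\pi_1(C_u)\longrightarrow\pi_1(P).
\]
It is injective on $\pi_1(\zf N)$, since the projection $P\to\zf N$ gives a left
inverse. It is trivial on each $\pi_1(C_u)$, since the copy of $C_u$ through the
base point lies in a copy of the contractible space $A_u$ inside $P$. So its
kernel is $\pi_1(C)$. Hence each component of $\wt Q$ above $\zf N\times C$ is
the product of $C$ with the universal cover of $\zf N$. That cover is
contractible, so the product is acyclic.
\end{proof}

\subsection{The flag condition}\label{ss:flag}
We now translate Theorem~\ref{t:main} into the language of \cite{d,dk}.

\begin{lemma}\label{l:field}
A join $X_1*\dots*X_k$, with $k\ge2$, is contractible if and only if, for every
field $\ff$, some $X_j$ is acyclic over $\ff$.
\end{lemma}

\begin{proof}
By \eqref{e:smash}, the join is homotopy equivalent to a suspension, so it is
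contractible if and only if it is acyclic. This is the same as being acyclic over
every field \cite[Cor.~3A.7]{h}. By the K\"unneth formula, its reduced homology
over $\ff$ is $\bigotimes_j\wt H_*(X_j;\ff)$, up to a shift in degree.
\end{proof}

A simplicial complex is \emph{flag} if all its missing faces have two elements. A
vertex is \emph{conelike} if it lies in no missing face with two elements. The
pair $(A_i,B_i)$ is \emph{nearly aspherical} if $A_i$ is aspherical and $\wb_i$
is homologically discrete; it is \emph{aspherical} if, in addition, the
components of $\wb_i$ are contractible. Given a field $\ff$, put
\begin{align*}
I_1&=\{i\mid \wb_i\text{ is acyclic over }\zz\},\\
I_2&=\{i\mid \wb_i\text{ is connected and is not acyclic over }\ff\},\\
I''&=\{i\mid \wb_i\text{ is disconnected}\},
\end{align*}
and let $L'=\langle I_2\cup I''\rangle$ and $L''=\langle I''\rangle$. The
hypothesis of \cite{dk} is that $\ff$ can be chosen, and has been chosen, so that
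\begin{equation}\tag{$*$}
I=I_1\cup I_2\cup I''.
\end{equation}

\begin{corollary}[Davis--Kropholler]\label{c:dk}
Assume $(*)$. Then $\zl$ is aspherical if and only if
\begin{enumerate}[\upshape (i)]
\item every $A_i$ is aspherical,
\item $(A_i,B_i)$ is nearly aspherical for every vertex $i$ of $L'$ which is not
conelike in $L'$,
\item every vertex in $I_2$ is conelike in $L'$, all finite subsets of $I_2$ are
simplices, and $L'=\langle I_2\rangle*L''$, and
\item $L'$ is flag.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) is (a); assume it holds. Let $J$ be a missing face of $L$. By
Lemma~\ref{l:field}, $\wb^{*J}$ is contractible if $J$ meets $I_1$, and is not
contractible if $J\subset I_2\cup I''$. So, by Lemma~\ref{l:join}, condition (b)
says that each missing face of $L'$ consists of two vertices, at both of which
the pair is nearly aspherical. This is (ii) together with (iv). These two
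conditions imply (iii): for $i\in I_2$ the space $\wb_i$ is not homologically
discrete, so $i$ lies in no missing face of $L'$ and can be added to any simplex
of $L'$.
\end{proof}

Here is the original statement, with the implicit assumptions identified in
\cite{dk}.

\begin{corollary}[Davis]\label{c:d}
Suppose that every $A_i$ is aspherical, that $(A_i,B_i)$ is aspherical whenever
$i$ is not conelike, and that $L$ is flag. Then $\zl$ is aspherical. The converse
holds provided every $\wb_i$ is disconnected and has simply connected components.
\end{corollary}

\begin{proof}
A missing face of a flag complex is a pair of vertices which are not conelike, so
(b) holds by Lemma~\ref{l:join}. For the converse, apply Corollary~\ref{c:dk}
with $I=I''$, and note that a simply connected acyclic space is contractible.
\end{proof}

\begin{example}(\emph{Torsion at different primes}).
Let $B_i$ be a circle with a $2$-cell attached by a map of degree $n_i\ge2$, and
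let $A_i$ be the cone on $B_i$. Then $\wb_i=B_i$ is acyclic over $\ff$ exactly
when $n_i\ne0$ in $\ff$. By Theorem~\ref{t:main} and Lemmas~\ref{l:join} and
\ref{l:field}, $\zl$ is aspherical if and only if $\gcd\{n_j\mid j\in J\}=1$ for
every missing face $J$. For instance, take three vertices, with $n_i=6,10,15$.
Then $\zl$ is aspherical when $L$ is the boundary of a triangle, but not when an
edge is removed from it. No field satisfies $(*)$ for these pairs.
\end{example}

\end{document}
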